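\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\IC}{\mathbb C}
\newcommand{\IH}{\mathbb H}
\newcommand{\IP}{\mathbb P}
\newcommand{\IR}{\mathbb R}
\newcommand{\kk}{\mathcal K}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\sa}{\mathsf a}
\newcommand{\sw}{\mathsf w}
\newcommand{\sbb}{\mathsf b}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\Res}{Res}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Period maps and triangle functions for the Dwork family in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

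\begin{abstract}
Hartmann showed that Hodge theoretic mirror symmetry for the quartic K3 surface is governed by a Schwarz triangle function. We extend this to hypersurfaces of degree $N$ in $\IP^{N-1}$ for all $N\ge4$.
\\
- The period map of the mirror family has $N-2$ canonical coordinates. We show that each of them maps the upper half plane conformally onto a curvilinear triangle, and we compute the angles.
\\
- We identify the A- and B-model Hodge structures over the region tiled by the first triangle. For $N\ge5$ this region contains the entire half plane of convergence of the quantum product.
\\
- Both statements come from a positivity theorem for hypergeometric equations of any order: all the series of Zagier and Zinger are Pick functions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Mirror symmetry attaches a Hodge structure $H_A$ to the symplectic geometry of a Calabi--Yau manifold and predicts that it agrees with the Hodge structure $H_B$ of a mirror manifold. For K3 surfaces $H_A$ has no quantum corrections, and the comparison can be made globally. Hartmann \cite{Har} did this for the quartic. He showed that the mirror map is the Schwarz function of the triangle with vertices $(\infty,\frac i{\sqrt2},\frac{1+i}2)$ and angles $(0,\frac\pi2,\frac\pi4)$. In higher dimensions $H_A$ is defined by power series, and the mirror theorems of Givental \cite{Giv}, Lian--Liu--Yau \cite{LLY} and Iritani \cite{Iri} are statements near the large radius limit.

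Let $N\ge4$ and $n=N-2$. We consider two families of $n$-folds.
\begin{itemize}
\item $Y_p$ is a smooth hypersurface $Y\subset\IP^{N-1}$ of degree $N$ with complexified K\"ahler class $pH$. Here $H$ is the hyperplane class.
\item $X_t$ is the Dwork family, a finite quotient of the pencil
\[ X_1^N+\dots+X_N^N=Nt\,X_1\cdots X_N. \]
We use the coordinate $z=t^{-N}$.
\end{itemize}

The periods of $X_t$ are hypergeometric. For $0<a_1\le\dots\le a_d<1$ put
\begin{equation}\label{frob}
G(s)=\prod_{j=1}^d\frac{\Gamma(s+a_j)}{\Gamma(a_j)\Gamma(s+1)},\qquad
\sum_{j\ge0}f_j(z)\,s^j=\sum_{r\ge0}G(r+s)\,z^{r+s}.
\end{equation}
For $d=N-1$ and $a_j=j/N$ the functions $f_0,\dots,f_n$ span the space of periods. We take Wronskians with respect to $\theta=z\partial_z$ and set $W_0=1$,
\[
W_k=\Wr(f_0,\dots,f_{k-1}),\qquad
\psi_k=\frac1{2\pi i}\,\frac{\Wr(f_0,\dots,f_{k-2},f_k)}{W_k}.
\]
Thus $\psi_1=f_1/(2\pi if_0)$ is the mirror map. The {\em canonical coordinates} $\psi_1,\dots,\psi_n$ determine the whole period map (Remark \ref{periodmatrix}).

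\begin{thm}[Theorem \ref{triangle}, Theorem \ref{mirror}]\label{main}
Let $N\ge4$.
\begin{enumerate}
\item[i)] For each $k=1,\dots,n$ there is a continuous function $h_k$ on $[0,\frac12]$ such that $\psi_k$ maps the upper half plane $\IH$ biholomorphically onto the triangle
\[ \Delta_k=\{\,p\mid 0<\Re p<\tfrac12,\ \Im p>h_k(\Re p)\,\}. \]
The points $z=0,1,\infty$ go to the vertices
\[ \infty,\qquad i\,h_k(0),\qquad \frac12+\frac i2\sum_{j=1}^k\cot\frac{\pi j}N, \]
with interior angles $0$, $\pi\min\{1,|k-\frac{N-1}2|\}$ and $\frac\pi N$. If $2k\ne N-1$, then $h_k$ is strictly decreasing.
\item[ii)] Extend $h_1$ to an even function of period $1$ and let
\[ \kk=\{\,p\mid\Im p>h_1(\Re p)\,\}. \]
The structure constants of quantum multiplication by $H$ extend to holomorphic functions without zeros on $\kk$. For every $p\in\kk$, the manifold $Y_p$ is mirror dual in the Hodge theoretic sense to the $X_t$ with $p=\psi_1(t^{-N})$.
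\item[iii)] The series defining these structure constants converge for $\Im p>h_1(0)$. If $N\ge5$, they do not all converge on any larger half plane.
\end{enumerate}
\end{thm}

For $N=4$ we have $\psi_1=\psi_2$, and $\Delta_1$ is Hartmann's triangle. His argument uses Clausen's identity to pass to an equation of order two, where Schwarz's theory applies. For $N\ge5$ we replace this by a positivity theorem for the functions
\[ I_0=f_0,\qquad I_k=\frac{W_{k+1}W_{k-1}}{W_k^2}=2\pi i\,\theta\psi_k\quad(1\le k\le d). \]

\begin{thm}[Theorem \ref{pick}]\label{mainpick}
For all $d\ge1$ and all $a_1,\dots,a_d\in(0,1)$, each of $I_0,\dots,I_d$ is holomorphic on $\IC\setminus[1,\infty)$, is positive on $(-\infty,1)$, and maps $\IH$ into $\IH$.
\end{thm}

Since $I_0\cdots I_d=(1-z)^{-1}$, the arguments of the $I_k$ along the cut $(1,\infty)$ form a partition of $\pi$. They are the directions of the curved sides of the triangles.

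The proof has three steps. First we write the solutions as Barnes integrals and use total positivity to show that $W_k$, and three companion Wronskians, have no zeros. Next we derive identities linking the argument of $I_k$ on the positive real axis to that of a companion function on the negative real axis. Finally we measure how far each argument fails to have the right sign. These defects satisfy inequalities whose sum telescopes, and so they all vanish.

The series $I_k$ and their formal properties are due to Zagier and Zinger \cite{ZZ}. The closest analytic work is that of Krattenthaler and Rivoal \cite{KR}, which concerns the first coordinate only. Using P\'olya's theorem that $f_0$ has no zeros, they continue $\exp(2\pi i\psi_1)$ to the slit plane and find its value at $\infty$. They also conjecture the radius of convergence of its inverse; this conjecture follows from the case $k=1$ of Theorem \ref{triangle}. For the quintic, the region $\kk$ was plotted in \cite{CdGP}. We know of no earlier treatment of $\psi_k$ for general $k$. As an application we find the growth of genus zero Gromov--Witten invariants in dimension at least four (Corollary \ref{growth}).

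\section{Mirror symmetry for Calabi--Yau hypersurfaces}

We recall the two Hodge structures and the local mirror theorem, following \cite[Sec.~6]{Iri}.

\subsection{The A-model Hodge structure}
Put $q=e^{2\pi ip}$. Quantum multiplication by $H$ acts on $\bigoplus_{k=0}^n\IC H^k$ by
\[
H*H^{k-1}=c_k(q)H^k,\qquad c_k(q)=1+\frac1N\sum_{m\ge1}\br{H,H^{k-1},H^{n-k}}_m\,q^m,
\]
where $1\le k\le n$ and the brackets are genus zero invariants of degree $m$. The trivial bundle with this fibre carries the connection $d+2\pi i(H*)\,dp$, the filtration $\mathcal F^j=\bigoplus_{k\le n-j}\IC H^k$ and the flat pairing $(2\pi i)^n\int_Y(-1)^{\deg/2}\alpha\cup\beta$. Its lattice consists of the flat sections asymptotic to
\[ (2\pi i)^{-n}e^{-2\pi ipH}\,\hat\Gamma_Y\,(2\pi i)^{\deg/2}\mathrm{ch}(E),\qquad \Im p\to\infty, \]
with $E$ restricted from $K(\IP^{N-1})$. These data make sense on any simply connected domain to which the $c_k$ continue holomorphically from $\Im p\gg0$. We write $H_A(Y_p)$ for the fibre at $p$.

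\subsection{The B-model Hodge structure}
The orbifold $X_t$ is the quotient of the pencil above by $\{\zeta\in\mu_N^N\mid\prod\zeta_i=1\}/\mu_N$. It compactifies the affine hypersurface
\[ \xi_1+\dots+\xi_{N-1}+N^{-N}z/(\xi_1\cdots\xi_{N-1})=1. \]
Let $H_B(X_t)$ be the part of $H^n(X_t)$ spanned by residues, with the lattice of vanishing cycles. It has rank $n+1$ and forms a polarized variation of Hodge structure over $z\in\IC\setminus\{0,1\}$.

\begin{defn}
We call $X_t$ and $Y_p$ {\em mirror dual in the Hodge theoretic sense} if there is an isomorphism $H_A(Y_p)\cong H_B(X_t)$ preserving filtrations, pairings and lattices.
\end{defn}

\begin{thm}[Givental, Lian--Liu--Yau, Iritani]\label{local}
Let $p=\psi_1(z)$ with $|z|$ small.
\begin{enumerate}
\item[i)] We have $c_k(q)=I_k(z)/I_1(z)$ for $1\le k\le n$.
\item[ii)] There is an isomorphism of flat bundles $H_A\cong H_B$ preserving filtrations, pairings and lattices.
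\end{enumerate}
\end{thm}

Part ii) is \cite[Thm.~6.9]{Iri}. The mirror theorem \cite{Giv,LLY} says that $f_0/f_0,\dots,f_n/f_0$ span the kernel of $\theta_qc_n^{-1}\theta_q\cdots c_1^{-1}\theta_q$, where $\theta_q=q\partial_q=I_1^{-1}\theta$. This is equivalent to i) by the factorization \eqref{factor} below.

\section{Period map for the Dwork family}

In this section and the next, the parameters $0<a_1\le\dots\le a_d<1$ are arbitrary. We put $\gamma=\sum_j(1-a_j)$. A star refers to the {\em dual} parameters $1-a_d,\dots,1-a_1$. The parameters of the Dwork family are self-dual, with $\gamma=(N-1)/2$.

\subsection{The Picard--Fuchs equation}
The operator
\[ L=\theta^d-z(\theta+a_1)\cdots(\theta+a_d) \]
sends the series \eqref{frob} to $s^dG(s)z^s$. Hence $f_0,\dots,f_{d-1}$ is a basis of solutions, and $Lf_d=1$. The monodromy $M_0$ around $z=0$ is a single unipotent Jordan block, and $\ker(M_0-1)^k$ is spanned by $f_0,\dots,f_{k-1}$. Each $W_k$ is a real power series in $z$ with $W_k(0)=1$. Jacobi's identity for Wronskians gives $2\pi i\,\theta\psi_k=I_k$, and $2\pi i\psi_k=\log z+G'(0)+O(z)$.

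\begin{lem}[cf.\ {\cite[Thm.~2]{ZZ}}]\label{zz}
We have $I_0\cdots I_d=(1-z)^{-1}$ and $I_k=I^*_{d-k}$.
\end{lem}

\begin{proof}
The two sides of
\begin{equation}\label{factor}
L=I_d^{-1}\,\theta\,I_{d-1}^{-1}\,\theta\cdots\theta\,I_0^{-1}
\end{equation}
kill $f_0,\dots,f_{d-1}$ and send $f_d$ to $1$, so they are equal. Comparing leading coefficients gives the product formula. The adjoint of $L$ with respect to $dz/z$ is $(-1)^dL^*$, so $L^*=I_0^{-1}\theta\cdots\theta I_d^{-1}$. A factorization of this shape by power series with constant term $1$ is unique. Indeed, it is determined by the kernels of its right factors, and these form the only flag invariant under the monodromy around $0$.
\end{proof}

\begin{rem}\label{periodmatrix}
For the Dwork family the Hodge filtration is given by the rows of $(\theta^if_j)$. Where no $W_k$ vanishes, row reduction turns this matrix into a unipotent upper triangular matrix $\Pi$ with $\Pi_{k-1,k}=2\pi i\psi_k$. Griffiths transversality reads $d\Pi_{k-1,j}=2\pi i\,\Pi_{k,j}\,d\psi_k$. So the other entries are iterated integrals of the forms $d\psi_k$.
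\end{rem}

\subsection{Barnes integrals}
The coordinate $u=\log z$ identifies $\IH$ with the strip $S=\{0<\Im u<\pi\}$, and $\theta$ becomes $\partial=d/du$, also written as a prime. The {\em upper edge} of $S$ is the negative $z$-axis and the {\em lower edge} is the positive $z$-axis. The {\em cut} is the part $u>0$ of the lower edge. Values on the cut are always limits from $S$.

Put $\kappa=\Gamma(-s)\Gamma(1+s)=-\pi/\sin\pi s$ and
\[ x=-\pi\cot\pi s,\qquad y=x+i\pi=e^{-i\pi s}\kappa,\qquad \bar y=x-i\pi=e^{i\pi s}\kappa. \]
For a polynomial $P$ in $x$ let
\[ \br P(u)=\frac1{2\pi i}\int G(s)P(x)e^{su}\,ds, \]
taken upwards along a vertical line with $-a_1<\Re s<0$. This is the usual Barnes representation, compare \cite{GM}. If $y^\alpha\bar y^\beta$ divides $P$, the integral converges for $-2\pi\beta<\Im u<2\pi\alpha$. For $\Re u>0$ we can bend both ends of the path to the left, and this defines $\br P$ for every $P$. If $P$ is real, then $\br P$ is real on the cut, $\br{yP}$ is real on the upper edge, and $\br{y\bar yP}$ is real on the lower edge.

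For $\Re u<0$ and $y\mid P$ we close the path to the right and get $\br P=-\Res_{s=0}P(x)\sum_jf_js^j$. Since $x=-1/s+O(s)$ and $y\bar y=dx/ds$, it follows that
\begin{equation}\label{triang}
\begin{aligned}
\br{yx^j}&\equiv(-1)^j(f_j-i\pi f_{j-1})&&\bmod\ f_0,\dots,f_{j-2},\\
\br{y\bar yx^j}&\equiv(-1)^{j+1}f_{j+1}&&\bmod\ f_1,\dots,f_{j-1},
\end{aligned}
\end{equation}
with $f_{-1}=0$. In particular $f_1,f_2,\dots$ are holomorphic at $z=1$. On the cut we have $\Im f_0=\pi\varpi$, where $\varpi=\br1$.

Define $T_0[P]=1$ and
\[ T_k[P]=\det\big((-\partial)^i\br{Px^j}\big)_{0\le i,j<k}. \]
By \eqref{triang} we have $W_k=T_k[y]$. If we replace $x^{k-1}$ by $x^k$ in the last column of this determinant, we obtain $\tau_kW_k$, where $\tau_k=i\pi-2\pi i\psi_k$. The three companions of $W_k$ are
\[ A_k=T_k[1],\qquad B_k=T_k[y\bar y],\qquad C_k=T_k[y^2\bar y]. \]
We have $B_k=(-1)^k\Wr(f_1,\dots,f_k)$, and $A_k$ is a non-zero constant times $\Wr(\varpi,f_0,\dots,f_{k-2})$. The companion of $I_k$ is
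\[ J_k=B_{k+1}B_{k-1}/B_k^2. \]

\subsection{Behaviour at the singular points}
All estimates below are uniform in the closed strip.

\smallskip\noindent{\em The point $z=\infty$.}
Let $x_j=\pi\cot\pi a_j$ be the value of $x$ at $s=-a_j$, and let $P$ have no real zeros. By the residue theorem, $\br{P\prod_{i<j}(x-x_i)}$ equals $e^{-a_ju}$ times a polynomial of degree $\#\{i>j\mid a_i=a_j\}$, up to exponentially smaller terms. We may use these functions as the columns of $T_k[P]$. As $\Re u\to+\infty$ we get
\begin{equation}\label{infty}
T_k[P]\sim c\,u^{r}e^{-(a_1+\dots+a_k)u}\qquad(1\le k\le d),
\end{equation}
with $c\ne0$ and an integer $r\ge0$. Replacing the $k$-th function by the $(k+1)$-st gives a Wronskian of smaller order, so
\begin{equation}\label{vertex}
\tau_k\to x_1+\dots+x_k\qquad(1\le k<d).
\end{equation}
If the $a_j$ are distinct, then $r=0$. If moreover $P=1$, then $c>0$, because both $\Res_{s=-a_j}G$ and $\prod_{i<j}(x_j-x_i)$ have sign $(-1)^{j-1}$.

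\smallskip\noindent{\em The point $z=1$.}
It is classical \cite{Bue} that
\begin{equation}\label{one}
f_0=\begin{cases}F_0+(1-z)^{\gamma-1}F_1,&\gamma\notin\mathbb Z,\\
F_0+(1-z)^{\gamma-1}\log(1-z)F_1,&\gamma\in\mathbb Z,\end{cases}
\end{equation}
with $F_0,F_1$ holomorphic at $1$ and $F_1(1)\ne0$. Put
\[ \omega_k=1\ \ (k<\gamma),\qquad \omega_k=\log\frac1{1-z}\ \ (k=\gamma),\qquad \omega_k=(1-z)^{\gamma-k}\ \ (k>\gamma). \]
Then $\theta^{k-1}f_0/\omega_k$ has a non-zero limit at $z=1$. The limit is positive, because $f_0$ has positive Taylor coefficients.

\smallskip\noindent{\em The point $z=0$.}
As $\Re u\to-\infty$, the function $f_j$ is exponentially close to the coefficient of $s^j$ in $G(s)e^{su}$. Hence $B_k$ is exponentially close to a Toeplitz determinant, which equals the coefficient of $s^k$ in $e^{-su}/G(s)$. Put $v=-u-G'(0)$ and $\sigma=(\log G)''(0)$. We have $\sigma>0$, since the trigamma function is decreasing. Then
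\begin{equation}\label{zero}
B_k=\frac{v^k}{k!}\Big(1-\binom k2\frac\sigma{v^2}+\cdots\Big),\qquad
J_k=\frac k{k+1}\Big(1-\frac\sigma{v^2}+\cdots\Big),
\end{equation}
where the dots are higher powers of $1/v$ with real coefficients.

\subsection{Two identities}
The next lemma is a form of Christoffel's formula for orthogonal polynomials.

\begin{lem}\label{christoffel}
Let $\ell_0,\ell_1,\dots$ be real linear functionals on polynomials in $x$. Let $\sa_k,\sw_k,\sbb_k$ be the determinants $\det(\ell_i(Px^j))_{0\le i,j<k}$ for $P=1$, $y$, $y\bar y$. For $k\ge1$ let $\tau\sw_k$ be obtained from $\sw_k$ by replacing $x^{k-1}$ with $x^k$. Then
\[ \Im(\sw_{k+1}\bar\sw_k)=\pi\,\sa_{k+1}\sbb_k,\qquad \Im\tau=\pi-\pi\,\sa_k\sbb_k/|\sw_k|^2, \]
the second identity holding whenever $\sw_k\ne0$.
\end{lem}

\begin{proof}
By density we may assume that $\sa_k,\sa_{k+1},\sw_k$ are non-zero. Let $P_k$ be the real monic polynomial of degree $k$ killed by $\ell_0,\dots,\ell_{k-1}$. Computing the determinant of multiplication by $x-\xi$ on $\IC[x]/(P_k)$, we find
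\[ \det\big(\ell_i((x-\xi)x^j)\big)=(-1)^k\sa_kP_k(\xi). \]
Thus $\sw_k=(-1)^k\sa_kP_k(-i\pi)$. Let $Q=x^k-\tau x^{k-1}+\cdots$ be the monic polynomial such that $yQ$ is killed by $\ell_0,\dots,\ell_{k-1}$. The same formula gives $\sbb_k=(-1)^k\sw_kQ(i\pi)$.

We have $yQ=P_{k+1}-cP_k$ for some $c\in\IC$. Evaluation at $-i\pi$ gives
\[ c=\frac{P_{k+1}(-i\pi)}{P_k(-i\pi)}=-\frac{\sw_{k+1}\sa_k}{\sw_k\sa_{k+1}}. \]
Evaluation at $i\pi$ gives $2\pi i\,Q(i\pi)=(\bar c-c)P_k(i\pi)$, that is, $\Im c=-\pi\sa_k\sbb_k/|\sw_k|^2$. The first identity follows. The coefficient of $x^k$ shows that $i\pi-\tau+c$ is real, which gives the second.
\end{proof}

We apply the lemma twice. In both cases $-\tau'=\sw_{k+1}\sw_{k-1}/\sw_k^2$ by Jacobi's identity. On the cut take $\ell_i(P)=(-\partial)^i\br P$. Then $(\sa,\sw,\sbb)=(A,W,B)$, and
\begin{equation}\label{cutid}
\Im(W_{k+1}\overline{W_k})=\pi A_{k+1}B_k,\qquad \Im I_k=\pi Z_k',\qquad Z_k:=\frac{A_kB_k}{|W_k|^2}=2\Re\psi_k.
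\end{equation}
On the upper edge take $\ell_i(P)=(-\partial)^i\br{yP}$. Then $(\sa,\sw,\sbb)=(W,\overline B,C)$, and
\begin{equation}\label{topid}
\Im(\overline{B_{k+1}}B_k)=\pi W_{k+1}C_k,\qquad -\Im J_k=\pi\tilde Z_k',\qquad \tilde Z_k:=\frac{W_kC_k}{|B_k|^2}.
\end{equation}

\subsection{Non-vanishing of the Wronskians}

\begin{prop}\label{nonvan}
Let $1\le k\le d$.
\begin{enumerate}
\item[i)] We have $A_k>0$ on the cut, $B_k>0$ on the lower edge and $C_k>0$ on the upper edge.
\item[ii)] The function $W_k$ has no zeros on $\overline S\setminus\{0\}$ and is positive for real $z<1$. We have $\Im(W_k/W_{k-1})>0$ in $S$ and on the cut. The ratio $W_k/\omega_k$ has a positive limit at $z=1$.
\item[iii)] The function $B_k$ has no zeros on $\overline S$. We have $\Im(B_k/B_{k-1})<0$ in $S$ and on the upper edge.
\end{enumerate}
\end{prop}

\begin{proof}
We use a standard argument from total positivity \cite{Kar}. Let $K_c(u)=(1+e^u)^{-c}$ with $0<c\le1$. Let $g_0,\dots,g_{k-1}$ be smooth real functions on $\IR$, of polynomial growth and exponentially decaying at $+\infty$. Suppose that all leading principal minors of $((-\partial)^ig_j)$ are positive. We claim that
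\begin{equation}\label{tp}
\det\big((-\partial)^i(K_c*g_j)\big)>0.
\end{equation}
This determinant is the integral over $v_0>\dots>v_{k-1}$ of
\[ \det\big(g_j(v_i)\big)\cdot\det\big((-\partial)^iK_c(u-v_j)\big). \]
The first factor is positive, as the $g_j$ form a Chebyshev system. The function $(-\partial)^iK_c/K_c$ is a polynomial of degree $i$ in $e^u/(1+e^u)$ with positive leading coefficient. So the second factor is a positive multiple of a positive Vandermonde determinant, and \eqref{tp} follows.

Convolution with $K_c$ multiplies the integrand of a Barnes integral by $\Gamma(-s)\Gamma(s+c)/\Gamma(c)$. We now argue by induction on $d$. For $d=1$ the first step is empty.

{\em Step 1.} Apply \eqref{tp} with $c=a_d$ to the functions $\br{yx^j}(u+i\pi)$ for the parameters $a_1,\dots,a_{d-1}$. The hypothesis holds by induction. The convolutions are the functions $\br{y\bar yx^j}(u)$ for $a_1,\dots,a_d$. Hence $B_k>0$ on the lower edge for $k\le d-1$. The same holds for $B_k^*$.

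{\em Step 2.} The monodromy $M_1$ around $z=1$ fixes $f_1,\dots,f_{d-1}$ and changes $f_0$ by $\pm2\pi i\varpi$. We have $\varpi\ne0$ by \eqref{infty}. So $A_k$ is a Wronskian of the space
\[ V=\operatorname{im}(M_1-1)+\ker(M_0-1)^{k-1}, \]
which has dimension $k$ by \eqref{infty}. Lagrange's bilinear form is a perfect, monodromy invariant pairing between the solutions of $L$ and those of $L^*$. The annihilator of $V$ is therefore
\[ V^\perp=\ker(M_1^*-1)\cap\ker(M_0^*-1)^{d-k+1}=\operatorname{span}(f_1^*,\dots,f^*_{d-k}). \]
At a point of the cut, the solutions of $L$ vanishing to order $k$ and the solutions of $L^*$ vanishing to order $d-k$ are annihilators of each other. Now $A_k\ne0$ at this point if and only if $V$ is complementary to the first of these spaces. Equivalently, $V^\perp$ is complementary to the second, that is, $B^*_{d-k}\ne0$. This holds by Step 1. By \eqref{infty} we have $A_k>0$ if the $a_j$ are distinct, and then in general by continuity.

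{\em Step 3.} We prove ii) by induction on $k$. The function $R=W_k/W_{k-1}$ is holomorphic on $\overline\IH\setminus\{1\}$ and real on $(-\infty,1)$. It tends to $0$ at $\infty$ by \eqref{infty}. On the cut $\Im R>0$, by \eqref{cutid} and Steps 1 and 2. Expansion along the first column gives
\[ W_k=B_{k-1}\,\theta^{k-1}f_0+\sum_{i<k-1}(\text{holomorphic at }1)\cdot\theta^if_0. \]
So $W_k$ is continuous at $z=1$ if $k<\gamma$, and $W_k/\omega_k$ has a positive limit if $k\ge\gamma$. In all cases
\[ R=c/(1-z)+o(|1-z|^{-1})\quad\text{with } c\ge0. \]
The Phragm\'en--Lindel\"of principle for $\Im(R-c/(1-z))$ gives $\Im R>0$ in $\IH$. Hence $R$ is increasing on $(-\infty,1)$, and positive there because it vanishes at $-\infty$. This shows that $W_k$ has no zeros, and that $W_k(1)>0$ if $k<\gamma$.

{\em Step 4.} Apply \eqref{tp} with $c=1$ to the functions $\br{yx^j}(u+i\pi)$, and then to the resulting functions $\br{y\bar yx^j}(u)$. This gives $B_k>0$ on the lower edge and $C_k>0$ on the upper edge for all $k\le d$, and completes i).

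Part iii) follows by induction on $k$. The function $B_k/B_{k-1}$ is holomorphic on $\overline S$ and has polynomial growth by \eqref{infty} and \eqref{zero}. It is positive on the lower edge. By \eqref{topid} its imaginary part is negative on the upper edge, hence also in $S$.
\end{proof}

\section{The period map as a system of triangle functions}

\subsection{A flux inequality}
We write $\dot g$ for the derivative of $g$ with respect to $\Im u$.

\begin{lem}\label{flux}
Let $g$ be a bounded harmonic function on $S$ which vanishes on the upper edge and is continuous on $\overline S\setminus\{0\}$. Suppose that $U=\{u\in\IR\mid g(u)<0\}$ is bounded and that $g$ extends harmonically across $\overline U$. Put $\mu=\frac1\pi\int_U|g|$. Then, for every bounded measurable $U'\subset\IR$,
\[ \int_{U'}\dot g(u+i\pi)\,du\ \le\ \mu\ \le\ \int_U\dot g(u)\,du. \]
The second inequality is strict if $U\ne\emptyset$.
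\end{lem}

\begin{proof}
We have $g(u+i\eta)=\int k_\eta(u-v)g(v)\,dv$ with the Poisson kernel
\[ k_\eta(u)=\frac{\sin\eta}{2\pi(\cosh u-\cos\eta)},\qquad \int k_\eta=1-\frac\eta\pi. \]
At $\eta=\pi$ this gives
\[ \dot g(u+i\pi)=-\int\frac{g(v)\,dv}{2\pi(\cosh(u-v)+1)}. \]
The kernel here is positive with total mass $1/\pi$, which proves the first inequality. Since $k_\eta$ is even,
\[ \int_U\frac{g(u+i\eta)-g(u)}\eta\,du=\mu+\int_U\int_{\IR\setminus U}\frac{k_\eta(u-v)}\eta\,\big(g(v)-g(u)\big)\,dv\,du. \]
The last integrand is positive, and it has a positive limit as $\eta\to0$. Fatou's lemma gives the second inequality.
\end{proof}

\subsection{Positivity}

\begin{thm}\label{pick}
For $0\le k\le d$ the function $I_k$ is holomorphic on $\IC\setminus[1,\infty)$, positive on $(-\infty,1)$, and satisfies $\Im I_k>0$ on $\IH$. On the cut, the arguments $\phi_k=\arg I_k\in[0,\pi]$ satisfy
\[ \phi_0+\dots+\phi_d=\pi,\qquad \phi_0>0,\quad\phi_d>0. \]
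\end{thm}

\begin{proof}
Proposition \ref{nonvan} gives holomorphy and positivity on $(-\infty,1)$. It also gives the claims about $I_0=f_0$ and $I_d=f_0^*$. The formula for the sum will follow from Lemma \ref{zz}.

Let $1\le k\le d-1$. It suffices to prove $\Im I_k\ge0$ on $S$, because $I_k$ is not constant by \eqref{vertex}. By continuity in the parameters we may assume that the $a_j$ are distinct and that $\gamma\notin\mathbb Z$. For $0\le k\le d-1$ put
\[ \beta_k=\arg(W_{k+1}/W_k),\qquad \tilde\beta_k=-\arg(B_{k+1}/B_k). \]
By Proposition \ref{nonvan} both take values in $[0,\pi)$. For $k\ge1$ the functions
\[ \phi_k=\beta_k-\beta_{k-1}=\arg I_k,\qquad \chi_k=\tilde\beta_k-\tilde\beta_{k-1}=-\arg J_k \]
are harmonic with values in $(-\pi,\pi)$. The first vanishes on the upper edge and for $u<0$. The second vanishes on the lower edge. By \eqref{cutid} and \eqref{topid},
\begin{align*}
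U_k&:=\{u>0\mid\phi_k(u)<0\}=\{Z_k'<0\},\\
\tilde U_k&:=\{u\in\IR\mid\chi_k(u+i\pi)<0\}=\{\tilde Z_k'<0\}.
\end{align*}
We show that all these sets are empty.

{\em Step 1. The sets stay away from the singular points.}
Recall that $I_k>0$ on the upper edge and $J_k>0$ on the lower edge. So \eqref{infty} shows that $\phi_k(u)$ and $\chi_k(u+i\pi)$ both tend to $\pi(a_{k+1}-a_k)>0$ as $u\to+\infty$. By \eqref{zero} we have $\chi_k(u+i\pi)\sim2\pi\sigma|u|^{-3}>0$ as $u\to-\infty$.

Now let $u\to0$ on the cut. By \eqref{one}, $\varpi$ is $u^{\gamma-1}$ times a holomorphic function, and $f_0$ is holomorphic up to a multiple of $\varpi$. So $A_k$ is $u^{\gamma-k}$ times a holomorphic function, and $W_k$ is the sum of a function of this form and a holomorphic one. With $\lambda=|\gamma-k|>0$, Proposition \ref{nonvan} ii) gives
\[ Z_k=u^\lambda E_1(u)/E_2(u,u^\lambda), \]
where $E_1,E_2$ are holomorphic at the origin and $E_2(0,0)\ne0$. Since $Z_k>0$, it follows that $Z_k'>0$ for small $u$.

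By real analyticity, $U_k$ and $\tilde U_k$ are finite unions of relatively compact intervals in $(0,\infty)$ and $\IR$, respectively. So the following non-negative numbers are finite:
\begin{align*}
\mu_k&=\frac1\pi\int_{U_k}|\phi_k|,&\zeta_k&=-\int_{U_k}(\log Z_k)',\\
\tilde\mu_k&=\frac1\pi\int_{\tilde U_k}|\chi_k|,&\tilde\zeta_k&=-\int_{\tilde U_k}(\log\tilde Z_k)'.
\end{align*}
We put $\zeta_d=\tilde\zeta_0=0$. Note that $\pi Z_d'=\Im f_0^*>0$ and $\tilde Z_0=1$. Hence, for every compact $U$ in the relevant edge,
\begin{equation}\label{defect}
-\int_U(\log Z_{k+1})'\le\zeta_{k+1},\qquad -\int_U(\log\tilde Z_{k-1})'\le\tilde\zeta_{k-1}.
\end{equation}

{\em Step 2. The harmonic estimates.}
The Cauchy--Riemann equations give $(\log|I_k|)'=\dot\phi_k$ and $(\log|J_k|)'=-\dot\chi_k$. We apply Lemma \ref{flux} to $\phi_k(u)$ and to $\chi_k(\bar u+i\pi)$. This yields
\begin{equation}\label{harm}
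\begin{aligned}
\int_{\tilde U_k}(\log I_k)'&\le\mu_k\le\int_{U_k}(\log|I_k|)',\\
\int_{U_k}(\log J_k)'&\le\tilde\mu_k\le\int_{\tilde U_k}(\log|J_k|)'.
\end{aligned}
\end{equation}
Here integrals over $\tilde U_k$ are taken along the upper edge. The inequalities on the right are strict if $U_k\ne\emptyset$, respectively $\tilde U_k\ne\emptyset$.

{\em Step 3. The telescoping sum.}
On the cut $\sin\beta_k=\pi A_{k+1}B_k/|W_{k+1}W_k|$ by \eqref{cutid}. Therefore
\[ \frac{\sin\beta_k}{\sin\beta_{k-1}}=\frac{A_{k+1}B_k\,|W_{k-1}|}{A_kB_{k-1}\,|W_{k+1}|}=\frac{Z_{k+1}\,|I_k|}{Z_k\,J_k}. \]
The left side equals $1$ at the end points of the intervals of $U_k$. So the logarithmic derivative of the right side has integral zero over $U_k$. With \eqref{defect} and \eqref{harm} we obtain
\begin{equation}\label{ineq1}
\zeta_k+\mu_k\le\zeta_{k+1}+\tilde\mu_k.
\end{equation}
On the upper edge, \eqref{topid} gives in the same way
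\[ \frac{\sin\tilde\beta_{k-1}}{\sin\tilde\beta_k}=\frac{W_kC_{k-1}\,|B_{k+1}|}{W_{k+1}C_k\,|B_{k-1}|}=\frac{\tilde Z_{k-1}\,|J_k|}{\tilde Z_k\,I_k}. \]
Integrating the logarithmic derivative over $\tilde U_k$, we obtain
\begin{equation}\label{ineq2}
\tilde\zeta_k+\tilde\mu_k\le\tilde\zeta_{k-1}+\mu_k.
\end{equation}
The sum of \eqref{ineq1} and \eqref{ineq2} over $k=1,\dots,d-1$ is
\[ \zeta_1+\tilde\zeta_{d-1}\le\zeta_d+\tilde\zeta_0=0. \]
If one of the sets $U_k,\tilde U_k$ were non-empty, this inequality would be strict, which is impossible. Thus $\phi_k\ge0$ on the boundary of $S$, and hence on $S$.
\end{proof}

\subsection{The triangles}

\begin{thm}\label{triangle}
Let $1\le k\le d-1$. Then $\psi_k$ maps $\IH$ biholomorphically onto
\[ \Delta_k=\{\,p\mid 0<\Re p<\tfrac12,\ \Im p>h_k(\Re p)\,\} \]
for a continuous function $h_k$ on $[0,\frac12]$. The points $0,1,\infty$ go to
\[ \infty,\qquad ih_k(0),\qquad \frac12+\frac i2\sum_{j\le k}\cot\pi a_j, \]
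and the interior angles there are $0$, $\pi\min\{1,|\gamma-k|\}$ and $\pi(a_{k+1}-a_k)$. If the parameters are self-dual and $2k\ne d$, then $h_k$ is strictly decreasing.
\end{thm}

\begin{proof}
Put $\lambda=|\gamma-k|$. By Proposition \ref{nonvan} ii), as $z\to1$ the function $I_k$ is asymptotic to a positive multiple of
\begin{equation}\label{Iatone}
\frac{\omega_{k+1}\omega_{k-1}}{\omega_k^2}=
\begin{cases}
1,&\lambda>1,\\
-\log(1-z),&\lambda=1,\\
(1-z)^{\lambda-1},&0<\lambda<1,\\
(1-z)^{-1}\log^{-2}(1-z),&\lambda=0.
\end{cases}
\end{equation}
In all cases $I_k$ is integrable, so $\psi_k$ is continuous at $z=1$. By \eqref{vertex} it is continuous at $\infty$, with the stated value. At $z=0$ we have $2\pi i\psi_k=u+G'(0)+O(z)$.

We follow the boundary, using $\psi_k'=I_k/2\pi i$. The interval $(0,1)$ is mapped monotonically onto the vertical ray above $\psi_k(1)\in i\IR$. The negative axis is mapped monotonically onto the vertical ray above $\psi_k(\infty)$, on the line $\Re p=\frac12$. On the cut, $\Re\psi_k$ is real analytic and goes from $0$ to $\frac12$. It is non-decreasing by Theorem \ref{pick}, hence strictly increasing. So the image of the cut is the graph of a continuous function $h_k$.

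Thus $\exp(2\pi i\psi_k)$ is continuous on $\overline\IH\cup\{\infty\}$ and maps the boundary bijectively onto a Jordan curve. By the argument principle it maps $\IH$ biholomorphically onto the interior of this curve. This is the first assertion.

The curved side has tangent direction $\phi_k-\pi/2$. So the angles at its ends are $\pi-\phi_k(0+)$ and $\phi_k(+\infty)$. The first is $\pi\min\{1,\lambda\}$ by \eqref{Iatone}. The second is $\pi(a_{k+1}-a_k)$ by \eqref{infty}, since $I_k$ is positive on the upper edge.

In the self-dual case $\phi_k=\phi_{d-k}$ by Lemma \ref{zz}. If $2k\ne d$, Theorem \ref{pick} gives $2\phi_k\le\pi-\phi_0-\phi_d<\pi$. Then $\Re I_k>0$ on the cut, and $\Im\psi_k$ is strictly decreasing there.
\end{proof}

\section{Mirror symmetries and mirror maps}

We return to $d=N-1$ and $a_j=j/N$. Part i) of Theorem \ref{main} is a special case of Theorem \ref{triangle}. Since $d\ne2$, the function $h_1$ is strictly decreasing on $[0,\frac12]$. So $\kk$ contains the half plane $\Im p>h_1(0)$. We put $q_c=e^{-2\pi h_1(0)}$.

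\begin{thm}\label{mirror}
The inverse $z(p)$ of the mirror map is holomorphic on $\kk$, and it is the universal covering of $\IC\setminus(\{0\}\cup[1,\infty))$. The $c_k$ extend to holomorphic functions without zeros on $\kk$. Over $\kk$ there is an isomorphism $H_A\cong z^*H_B$ of flat bundles preserving filtrations, pairings and lattices. The series $c_k(q)$ converge for $|q|<q_c$. For $N\ge5$ they do not all converge on a larger disc.
\end{thm}

\begin{proof}
The function $q=\exp(2\pi i\psi_1)$ is holomorphic on $\IC\setminus[1,\infty)$. It is real and increasing on $(-\infty,1)$, and it maps $\IH$ biholomorphically onto $\exp(2\pi i\Delta_1)\subset\IH$. By reflection it is a biholomorphism from the slit plane onto $\{0\}\cup\exp(2\pi i\kk)$. This proves the first claim.

By Theorem \ref{local} i) and Theorem \ref{pick}, each $c_k=I_k/I_1$ is holomorphic and non-zero on $\{0\}\cup\exp(2\pi i\kk)$. This set contains the disc $|q|<q_c$.

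Both $H_A$ and $z^*H_B$ are now flat bundles on the simply connected domain $\kk$. The isomorphism of Theorem \ref{local} ii) extends to $\kk$ by parallel transport. It preserves pairings and lattices because these are flat, and it preserves the filtrations by the identity theorem.

Finally, Lemma \ref{zz} gives
\[ c_1\cdots c_n=\frac1{(1-z)\,I_0^2\,I_1^n}. \]
For $N\ge5$ we have $\gamma\ge2$. So $I_0$ is bounded at $z=1$, and $I_1$ grows at most logarithmically by \eqref{Iatone}. Hence the product is unbounded as $q\to q_c$.
\end{proof}

This completes the proof of Theorem \ref{main}. In particular $H_A(Y_p)$ satisfies the Hodge--Riemann relations for every $p\in\kk$.

The shape of $\Delta_k$ at its middle vertex controls the coefficients of $c_k$. The corresponding growth law for threefolds was predicted in \cite{CdGP}; see \cite{AKP} for a recent discussion.

\begin{cor}\label{growth}
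Let $N\ge6$, $2\le k\le n-1$ and $\lambda=|k-\frac{N-1}2|$. There is a constant $c>0$ such that, as $m\to\infty$,
\[
\br{H,H^{k-1},H^{n-k}}_m\sim
\begin{cases}c\,m^{-\lambda}\,q_c^{-m},&\lambda>0,\\ c\,(\log m)^{-2}\,q_c^{-m},&\lambda=0.\end{cases}
\]
\end{cor}

\begin{proof}
Since $c_k=c_{d-k}$, we may assume $k\le\gamma$. Note that $\gamma>2$ and $\lambda\le\gamma-2$.

Let $1\le j\le\gamma$. By \eqref{one}, $\varpi$ is $u^{\gamma-1}$ times a holomorphic unit. Expand $\Wr(\varpi,f_0,\dots,f_{j-2})$ along its first column. As $u\to0$ the term $\varpi^{(j-1)}W_{j-1}$ dominates, so $A_j$ is asymptotic to a positive multiple of $u^{\gamma-j}$. By Proposition \ref{nonvan}, $Z_j$ is then asymptotic to a positive multiple of $u^{\gamma-j}$ if $j<\gamma$, and of $(\log u)^{-2}$ if $j=\gamma$.

On the cut we have $q=q_c\exp(\rho+i\pi Z_1)$, where $\rho'=\Re I_1>0$ and $\rho\sim I_1(1)\,u$. The coefficient of $q^m$ in $c_k$ is the residue of $I_kq^{-m}dz/z$ at $z=0$. By \eqref{infty} and \eqref{Iatone} we may move the contour onto the cut. The coefficient is therefore
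\[ \frac{q_c^{-m}}\pi\int_0^\infty\Im\big(I_k\,e^{-i\pi mZ_1}\big)\,e^{-m\rho}\,du. \]
If we replace $e^{-i\pi mZ_1}$ by $1$, this becomes $q_c^{-m}\int e^{-m\rho}\,dZ_k$. Since $Z_k$ is increasing and regularly varying at $0$, Karamata's theorem \cite[Sec.~1.7]{BGT} gives
\[ \int_0^\infty e^{-m\rho}\,dZ_k\sim\Gamma(1+\lambda)\,Z_k\Big(\frac1{mI_1(1)}\Big). \]
The error in the integral is at most a constant times $m\int|I_k|Z_1e^{-m\rho}\,du$. By \eqref{Iatone} this is $O(m^{2-\gamma-\min\{1,\lambda\}}\log m)$. That is of smaller order than the main term, because $\gamma-2+\min\{1,\lambda\}>\lambda$.
\end{proof}

\begin{rem}
Two features of the case $N=4$ in \cite{Har} are not covered by Theorem \ref{main}. First, the Hodge isometry there is defined on the full Mukai lattice, while we use the ambient part, as in \cite{Iri}. Second, for $N=4$ the third side is a circular arc and the reflections of the triangle tile the upper half plane. This makes the period map injective on the whole orbifold universal cover of the base. For $N\ge5$ we describe only the triangles adjacent to the large radius limit. Injectivity on the whole cover is known for the quintic by work of Filip \cite{Fil}. We have not proved it for $N\ge6$.
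\end{rem}

\begin{thebibliography}{CdGP}

\bibitem[AKP]{AKP} S.~Alexandrov, A.~Klemm, B.~Pioline, {\em Large order enumerative geometry, black holes and black rings}, arXiv:2605.19552.

\bibitem[BGT]{BGT} N.~Bingham, C.~Goldie, J.~Teugels, {\em Regular variation}, Cambridge University Press, 1987.

\bibitem[B\"uh]{Bue} W.~B\"uhring, {\em Generalized hypergeometric functions at unit argument}, Proc. Amer. Math. Soc. 114 (1992), 145--153.

\bibitem[CdGP]{CdGP} P.~Candelas, X.~de la Ossa, P.~Green, L.~Parkes, {\em A pair of Calabi--Yau manifolds as an exactly soluble superconformal theory}, Nuclear Phys. B 359 (1991), 21--74.

\bibitem[Fil]{Fil} S.~Filip, {\em Uniformization of some weight 3 variations of Hodge structure, the Anosov property, and Lyapunov exponents}, arXiv:2110.07533.

\bibitem[Giv]{Giv} A.~Givental, {\em Equivariant Gromov--Witten invariants}, Internat. Math. Res. Notices (1996), 613--663.

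\bibitem[GM]{GM} V.~Golyshev, A.~Mellit, {\em Gamma structures and Gauss's contiguity}, J. Geom. Phys. 78 (2014), 12--18.

\bibitem[Har]{Har} H.~Hartmann, {\em Period- and mirror-maps for the quartic K3}, Manuscripta Math. 141 (2013), 391--422.

\bibitem[Iri]{Iri} H.~Iritani, {\em Quantum cohomology and periods}, Ann. Inst. Fourier 61 (2011), 2909--2958; arXiv:1101.4512.

\bibitem[Kar]{Kar} S.~Karlin, {\em Total positivity, Vol.~I}, Stanford University Press, 1968.

\bibitem[KR]{KR} C.~Krattenthaler, T.~Rivoal, {\em Analytic properties of mirror maps}, J. Aust. Math. Soc. 92 (2012), 195--235; arXiv:1102.5375.

\bibitem[LLY]{LLY} B.~Lian, K.~Liu, S.-T.~Yau, {\em Mirror principle I}, Asian J. Math. 1 (1997), 729--763.

\bibitem[ZZ]{ZZ} D.~Zagier, A.~Zinger, {\em Some properties of hypergeometric series associated with mirror symmetry}, in: Modular forms and string duality, Fields Inst. Commun. 54 (2008), 163--177; arXiv:0710.0889.

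\end{thebibliography}

\end{document}
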